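\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}

\begin{document}
\title{The Least Logarithmic Density of Power Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville and Soundararajan introduced the least logarithmic density $\gamma_m'$ that the $m$th powers modulo a prime can have in a long initial interval, and left its value open for every $m\ge 3$. We determine it exactly for all sufficiently large $m$. It is attained by characters that equal $1$ on the primes up to a certain power of the length of the interval, and equal one fixed primitive $m$th root of unity on the remaining primes. As a consequence,
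$$\gamma_m'\sim \frac{e}{e-1}\left(\frac{e-1}{\Gamma(1+e)\sqrt{2\pi m}}\right)^{1/e}e^{-m/e}.$$
We also show that the upper bound of Granville and Soundararajan is strict for every $m\ge3$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

A basic extremal question about Dirichlet characters asks how few of the integers up to $x$ can be $m$th powers modulo a prime $\ell$. The modulus may be as large as we please in terms of $x$. Information about zeros of $L$-functions is therefore of no help, and the only constraint comes from multiplicativity.

For $m=2$ the answer is known. Hall \cite{Hall} proved that the quadratic residues always make up a positive proportion of $[1,x]$. Granville and Soundararajan \cite{GS} found the least proportion, $0.1715\ldots$, confirming a conjecture of Hall and Montgomery. For general $m$ they studied both the natural density and the logarithmic one,
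$$\gamma_m':=\liminf_{x\to\infty}\ \inf_{\ell}\ \frac1{\log x}\sum_{\substack{n\le x\\ n\equiv a^m\ (\mathrm{mod}\ \ell)\text{ for some }a}}\frac1n .$$
They showed \cite[Theorem 2]{GS} that $\gamma_2'=1/2$, and that
\begin{equation}\label{GSB}
\frac1{2^{m-1}}\le\gamma_m'\le\min_{\beta\ge0}p_m(\beta),\qquad p_m(\beta):=e^{-\beta}\sum_{k\ge0}\frac{\beta^{km}}{(km)!},
\end{equation}
for $m\ge3$. They pointed out that the exact value is not known for any $m\ge 3$. The upper bound is $e^{-m/e+o(m)}$, so the two sides of \eqref{GSB} are exponentially far apart. Logarithmic means of multiplicative functions have been studied closely since then (see, e.g., \cite{GM} and \cite{KM}), but we know of no published improvement to either side.

In this paper we find $\gamma_m'$ for all large $m$. For $z\in\mathbb C$, let $\rho_z$ be the continuous function with $\rho_z(v)=1$ on $[0,1]$ and $v\rho_z'(v)=(z-1)\rho_z(v-1)$ for $v>1$. Put
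$$F_m(u):=\frac1{mu}\sum_{\zeta^m=1}\int_0^u\rho_\zeta(v)\,dv\qquad(u\ge1).$$
This is the limiting logarithmic density of those $n\le x$ for which the number of prime factors exceeding $x^{1/u}$ is divisible by $m$.

\begin{thm}\label{MAIN}
There is an $m_0$ such that for every $m\ge m_0$,
$$\gamma_m'=\min_{u\ge1}F_m(u).$$
Moreover, for such $m$, uniformly over all completely multiplicative functions $\chi$ with values in the $m$th roots of unity,
$$\sum_{\substack{n\le x\\ \chi(n)=1}}\frac1n\ge(\gamma_m'-o_{x\to\infty}(1))\log x.$$
\end{thm}

The minimum can be evaluated asymptotically.

\begin{cor}\label{ASYM}
As $m\to\infty$, we have $\gamma_m'\sim Cm^{-1/(2e)}e^{-m/e}$, where
$$C=\frac e{e-1}\left(\frac{e-1}{\sqrt{2\pi}\,\Gamma(1+e)}\right)^{1/e}\approx0.808.$$
\end{cor}

The upper bound in \eqref{GSB} arises when all the prime non-residues are of size $x^{o(1)}$. This is optimal for $m=2$, but for no other $m$.

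\begin{prop}\label{STRICT}
For every $m\ge3$ we have $\gamma_m'<\min_\beta p_m(\beta)$. As $m\to\infty$, the ratio of the two sides tends to $\Gamma(1+e)^{-1/e}\approx0.587$.
\end{prop}

\begin{rem}
We do not compute $m_0$, and the exact value of $\gamma_m'$ remains open for the finitely many $m$ with $3\le m<m_0$. See Section \ref{SMALL}.
\end{rem}

\subsection{Strategy of Proof}
In Section \ref{MODEL} we replace the prime factors of an integer by the points of a Poisson process, using a coupling of the kind employed by Arratia \cite{Arr}. A character becomes a colouring of these points by elements of $\Z/m\Z$. We must minimize the probability that the colours sum to zero, given that the points sum to at most $1$.

The first step is to show that, in a nearly optimal colouring, the points of non-zero colour have total intensity at most $(m!)^{1/m}+O(1)$. To do this we consider the most likely way, among a restricted set of ways, of obtaining the sum zero. The changes that would make it more likely form a sequence with no zero-sum subsequence. A theorem of Bovey, Erd\H os and Niven \cite{BEN} then shows that one colour dominates.

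With this bound in hand, a pigeonhole argument shows that nothing is lost by replacing every non-zero colour by $1$. Finally, we solve the one-colour problem using its first-order optimality condition, as in Pontryagin's maximum principle. The relevant switching function changes sign at most once, so the optimal colouring has a single threshold. The Hall--Montgomery example for quadratic residues (see \cite[(1.2)]{GS}) has the same shape.

Throughout, $\gamma$ is Euler's constant and
\begin{equation}\label{LZERO}
\La_0:=(m!)^{1/m}=\frac me+\frac{\log(2\pi m)}{2e}+o(1).
\end{equation}

\section{A Poisson Model for Logarithmic Densities}\label{MODEL}

Let $d\mu=dt/t$ on $(0,1]$. Let $\Pi$ be a Poisson process of intensity $\mu$, and let $T$ be the sum of its points. We use two standard facts. First, the sum of a Poisson process of intensity $r\mu$, $r>0$, has a continuous distribution function, which equals
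\begin{equation}\label{DICK}
e^{-\gamma r}v^r/\Gamma(1+r)\qquad\text{for }0\le v\le1
\end{equation}
(see \cite[Chapter 4]{ABT}). Second, Mecke's formula \cite[Theorem 4.4]{LP} states that
$$\E\sum_{\substack{t_1,\dots,t_n\in\Pi\\ \text{distinct}}}\phi(t_1,\dots,t_n,\Pi\setminus\{t_1,\dots,t_n\})=\int\E\,\phi(t_1,\dots,t_n,\Pi)\,d\mu^n$$
for $\phi\ge0$, and likewise for other intensities.

A \emph{colouring} is a measurable map $c:(0,1]\to\Z/m\Z$ that vanishes on some interval $(0,\e]$. We put
$$X:=\sum_{t\in\Pi}c(t),\qquad J(c):=e^\gamma\,\Pb(X=0,\ T\le1),\qquad \La(c):=\mu(\{c\ne0\}).$$
The purpose of this section is to reduce our problem to the study of $J$, and to record some properties of this quantity.

\begin{prop}\label{RED}
Fix $m\ge2$.

a) Uniformly over completely additive $f:\mathbb N\to\Z/m\Z$, as $x\to\infty$,
$$\frac1{\log x}\sum_{n\le x,\ f(n)=0}\frac1n\ge\inf_cJ(c)-o(1).$$
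In particular, $\gamma_m'\ge\inf_cJ(c)$.

b) If $A\subset(0,1]$ is a finite union of intervals, bounded away from $0$, then $\gamma_m'\le J(1_A)$.

c) We have $J(1_{(1/u,1]})=F_m(u)$.
\end{prop}

It will be convenient to allow fractional versions of the colourings $1_A$. A \emph{profile} is a measurable map $a:(0,1]\to[0,1]$ that vanishes on some interval $(0,\e]$. Mark each $t\in\Pi$ independently with probability $a(t)$, and let $N$ be the number of marked points. For $0\le v\le1$, set
$$G_k(v):=e^\gamma\,\Pb(N=k,\ T\le v),\qquad J(a):=\sum_{l\ge0}G_{lm}(1),\qquad\La(a):=\int a\,d\mu,$$
with $G_{-1}:=0$. For $a=1_A$ this agrees with the previous notation. By \eqref{DICK}, each $G_k$ is Lipschitz. Expanding $z^N=\sum_n\binom Nn(z-1)^n$ and using Mecke's formula, we get
\begin{equation}\label{GEN}
\sum_kG_k(v)z^k=\sum_{0\le n\le1/\e}\frac{(z-1)^n}{n!}\int(v-t_1-\dots-t_n)_+\prod_{i\le n}a(t_i)\,d\mu(t_i).
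\end{equation}
Applying Mecke's formula to $\E[T\phi(T)1_{N=k}]$ for arbitrary $\phi$ gives, for almost all $v\le1$,
\begin{equation}\label{INTEQ}
vG_k'(v)=\int_0^v\Big(a(t)G_{k-1}'(v-t)+(1-a(t))G_k'(v-t)\Big)dt.
\end{equation}

\begin{proof}[Proof of Proposition \ref{RED}]
a) For a prime power $q=p^k$, put $\omega_q:=1/(kq)$. By Mertens' theorem,
$$W(y):=\sum_{q\le y}\omega_q=\log\log y+\gamma+O(1/\log y)\qquad(y\ge2).$$
The intervals $U_q:=(e^{W(q-1)-W(x)},e^{W(q)-W(x)}]$ with $q\le x$ partition $(e^{-W(x)},1]$. They satisfy $\mu(U_q)=\omega_q$, and $t=(\log q+O(1))/\log x$ for $t\in U_q$.

Define the random integer $\mathbf n:=\prod_{q\le x}q^{|\Pi\cap U_q|}$. Since $\exp(\sum_q\omega_qq^{-s})=\zeta(1+s)$, we have $\Pb(\mathbf n=n)=e^{-W(x)}/n$ for $n\le x$. Also,
$$\E\left|T-\frac{\log\mathbf n}{\log x}\right|\ll\frac{\log\log x}{\log x}.$$
As $T$ has no atom at $1$, the events $T\le1$ and $\mathbf n\le x$ differ by an event of probability $o(1)$. Let $c=f(q)$ on $U_q$, and $c=0$ elsewhere. Then $X=f(\mathbf n)$, and so
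\begin{equation}\label{COUP}
\frac1{\log x}\sum_{n\le x,\ f(n)=0}\frac1n=J(c)+o(1),
\end{equation}
uniformly in $f$.

For a prime $\ell$, the quotient of $(\Z/\ell\Z)^*$ by its $m$th powers embeds in $\Z/m\Z$. This defines a completely additive $f$, if we set $f(\ell)=0$. Every $n$ with $f(n)=0$ is congruent to an $m$th power modulo $\ell$, so $\gamma_m'\ge\inf J$.

b) For $p\le x$, let $f(p)=1_A(\log p/\log x)$. The colouring in \eqref{COUP} differs from $1_A$ on a set of $\mu$-measure $o(1)$, so the left side of \eqref{COUP} tends to $J(1_A)$.

For large $x$ we have $f(p)=0$ whenever $p\mid m$. The other primes are unramified in $\mathbb Q(e^{2\pi i/m})$. Hence $f$ vanishes on every product of primes $p\le x$ that is an $m$th power in this field. By Kummer theory and Chebotarev's theorem, as in \cite[\S2a]{GS}, there is a prime $\ell>x$ whose $m$th power residues in $[1,x]$ are exactly the zeros of $f$ there.

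c) The solution of the equation defining $\rho_z$ is
$$\rho_z(v)=\sum_{n\ge0}\frac{(z-1)^n}{n!}\int_{\substack{t_1,\dots,t_n>1\\ t_1+\dots+t_n\le v}}\frac{dt_1\cdots dt_n}{t_1\cdots t_n}.$$
Thus, for $a=1_{(1/u,1]}$ and $v=1$, the right side of \eqref{GEN} is $u^{-1}\int_0^u\rho_z$. Now average over the $m$th roots of unity $z$.
\end{proof}

We next describe the behaviour of the functions $G_k$ when $m$ is large.

\begin{lem}\label{LIMIT}
Let $m\to\infty$ along a sequence. Let $a=a_m$ be profiles such that $\La=\La(a_m)$ satisfies $\La-\La_0\to y\in\mathbb R$, and such that $a_m\to a_\infty$ weak-$*$ in $L^\infty(0,1)$. For $r\in\{0,e\}$, let $H_r$ be the distribution function of the sum of a Poisson process of intensity $(1+(r-1)a_\infty)\mu$. Then $H_r$ is positive and locally absolutely continuous on $(0,1]$, with
\begin{equation}\label{HEQ}
vH_r'(v)-H_r(v)=(r-1)\int_{[0,v)}a_\infty(v-s)\,dH_r(s)\quad\text{a.e.}
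\end{equation}
Moreover, for fixed $i\ge0$, uniformly on compact subsets of $(0,1]$,
$$e^{\La-\gamma}G_0\to H_0,\qquad e^{\La-\gamma}G_{m-i}\to e^{i+ey}H_e,\qquad e^\La\sum_{k\ge2m-2}G_k\to0.$$
\end{lem}

\begin{proof}
Positivity follows by comparison with \eqref{DICK}. Mecke's formula shows that the measure $v\,dH_r(v)$ has a density, which for $v\le1$ is
$$\int_{[0,v)}(1+(r-1)a_\infty(v-s))\,dH_r(s).$$
This gives \eqref{HEQ}, and shows that $H_r$ is continuous on $(0,\infty)$.

Next, $e^{\La-\gamma}G_k(v)=\frac{\La^k}{k!}\Pb(T\le v\mid N=k)$. Here $\La^{m-i}/(m-i)!\to e^{i+ey}$ and $\sum_{k\ge2m-2}\La^k/k!\to0$. For $s>0$, the conditional Laplace transform $\E[e^{-sT}\mid N=k]$ equals
$$\exp\left(-\int(1-a(t))(1-e^{-st})\,d\mu\right)\left(1-\frac1\La\int a(t)(1-e^{-st})\,d\mu\right)^k.$$
The function $(1-e^{-st})/t$ is bounded, and $m/\La\to e$. So this converges to the Laplace transform of $dH_0$ when $k=0$, and to that of $dH_e$ when $k=m-i$. The distribution functions therefore converge, and they do so locally uniformly since they are monotone.
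\end{proof}

Put $\kappa:=e^{-\gamma e}/\Gamma(1+e)$. If $a_\infty=1$, then $H_0=1$ and $H_e(v)=\kappa v^e$. Consequently, uniformly for bounded $y$,
\begin{equation}\label{FLIM}
e^{\La_0}F_m(e^{\La_0+y})=e^{\gamma-y}(1+\kappa e^{ey})+o(1).
\end{equation}
The main term is least when $\kappa e^{ey}=1/(e-1)$, where its value is
\begin{equation}\label{CONST}
C_0:=C_1\Gamma(1+e)^{-1/e}\approx1.13,\qquad C_1:=\min_ye^{-y}(1+e^{ey})=\frac{e(e-1)^{1/e}}{e-1}\approx1.93.
\end{equation}

\section{The Mass of a Nearly Optimal Colouring}

By \eqref{FLIM}, only colourings with $J(c)\le2e^{-\La_0}$ are of interest to us. This section is devoted to the following bound for them.

\begin{prop}\label{MASS}
There is an absolute constant $K_0$ such that, for all large $m$, every colouring with $J(c)\le2e^{-\La_0}$ satisfies $|\La(c)-\La_0|\le K_0$.
\end{prop}

We first ignore the condition $T\le1$. A sequence in $\Z/Q\Z$ is \emph{zero-sum free} if no non-empty subsequence has sum zero. By the pigeonhole principle, such a sequence has length less than $Q$. We need the following structural result.

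\begin{lem}[Bovey, Erd\H os and Niven \cite{BEN}]\label{BEN}
If a zero-sum free sequence in $\Z/Q\Z$ has length $n>Q/2$, then some residue occurs in it at least $2n-Q+1$ times.
\end{lem}

Write $\pi_\lambda(k):=e^{-\lambda}\lambda^k/k!$ and $I(s):=s\log s-s+1$. For $m\ge5$, Stirling's formula gives
\begin{equation}\label{STIR}
\pi_\lambda(k)>m^{-3}e^{-\lambda I(k/\lambda)}\qquad(0\le k\le em^4).
\end{equation}
For $0\le\tau\le1$, let $L(\tau)$ be the length of the interval $\{s\ge0:I(s)\le\tau\}$. The function $I$ is strictly convex, with $I(1)=0$ and $I(0)=I(e)=1$. Hence $L$ is strictly concave, with $L(0)=0$ and $L(1)=e$. In particular, $L(\tau)/\tau$ decreases strictly on $(0,1]$ to the value $e$.

\begin{lem}\label{BOX}
Let $m\ge5$, and let $S$ be a set of $d$ non-zero residues modulo $Q$. Let $N_j$, $j\in S$, be independent Poisson variables with means $0<\lambda_j\le m^4$. Then there are numbers $\Delta_j\in[0,\lambda_j]$, integers $b_j\ge0$ and signs $\e_j$ such that:

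i) $\Pb(\sum_jjN_j=0)\ge m^{-3d}\exp(-\sum_j\Delta_j)$;

ii) $b_j+1\ge\lambda_jL(\Delta_j/\lambda_j)\ge e\Delta_j$;

iii) the sequence formed by $b_j$ copies of $\e_jj$, for each $j\in S$, is zero-sum free;

iv) $b_jb_{-j}=0$ whenever $j$ and $-j$ are distinct elements of $S$.

\noindent In particular,
\begin{equation}\label{CRUDE}
\Pb\Big(\sum_jjN_j=0\Big)\ge m^{-3d}e^{-(Q+d)/e}.
\end{equation}
\end{lem}

\begin{proof}
Write $\pi_j$ for $\pi_{\lambda_j}$. Put $n_j^0:=\lfloor\min(\lambda_j,\lambda_{-j})\rfloor$ if $j$ and $-j$ are distinct elements of $S$, and $n_j^0:=0$ otherwise. Then $\sum_jjn_j^0=0$. Among the finitely many vectors $(n_j)$ with
$$\sum_jjn_j=0\quad\text{and}\quad\pi_j(n_j)\ge\pi_j(n_j^0)\text{ for all }j,$$
choose one that maximizes $\prod_j\pi_j(n_j)$.

Let $b_j$ be the number of $k$ with $\pi_j(k)>\pi_j(n_j)$. By strict log-concavity, these $k$ are $n_j+\e_j,\dots,n_j+\e_jb_j$ for some sign $\e_j$. A zero-sum subsequence in iii) would thus yield an admissible vector with a larger product. This proves iii). Since $\lfloor\lambda\rfloor$ is a mode of $\pi_\lambda$, the member of a pair $\{j,-j\}$ with the smaller mean has $b_j=0$. This proves iv).

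Set $\Delta_j:=\max\{0,-\log(m^3\pi_j(n_j))\}$, so that i) holds. We have $\Delta_j\le\lambda_j$ because $\pi_j(n_j)\ge\pi_j(n_j^0)\ge\pi_j(0)$. If $\Delta_j=0$, then ii) is trivial. Otherwise, \eqref{STIR} shows that every integer $k\ge0$ with $\lambda_jI(k/\lambda_j)\le\Delta_j$ is counted by $b_j$, which gives ii). Finally, \eqref{CRUDE} follows from $\sum_jb_j<Q$.
\end{proof}

We can now describe when the probability of a zero sum is as small as $e^{-m/e}$.

\begin{lem}\label{STAB}
Let $m\to\infty$ along a sequence. Let $Y=\sum_{j\ne0}jN_j\in\Z/m\Z$, where the $N_j$ are independent Poisson variables with means $\lambda_j\ge0$. Suppose that $\Pb(Y=0)\le e^{-m/e+o(m)}$. Then there is a generator $j_0$ of $\Z/m\Z$ with
$$\lambda_{j_0}=m/e+o(m),\qquad\sum_{j\ne j_0}\lambda_j=o(m).$$
\end{lem}

\begin{proof}
By Fourier inversion, a Poisson variable of mean at least $m^3$ lies in each class modulo $m$ with probability $(1+O(me^{-8m}))/m$. Replacing each $\lambda_j$ by $\min(\lambda_j,m^3)$ therefore changes $\Pb(Y=0)$ by a factor $1+o(1)$. So we may assume that $\lambda_j\le m^3$ for all $j$.

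\emph{Step 1: few colours matter.} Put $\lambda_j':=\min(\lambda_j,m^{1/5})$ and $R:=\sum_j\lambda_j'$. We claim that $R\le m^{19/20}$ for large $m$. Suppose not, and for $r\in\Z/m\Z$ let
$$\psi(r):=\frac12\sum_j\lambda_j'\,|1-e^{2\pi irj/m}|^2.$$
Then $|\E e^{2\pi irY/m}|\le e^{-\psi(r)}$, and $\sqrt\psi$ is subadditive. By Parseval's identity, the number of $r$ with $\psi(r)\le R/2$ is at most
$$4mR^{-2}\sum_j(\lambda_j')^2\le4m^{1/4}=:M.$$

Let $V:=\{r:\psi(r)\le m^{1/3}\}$, and let $Q$ be the order of the subgroup generated by $V$. Since $0\in V$, the $k$-fold sumset of $V$ has at least $\min(k+1,Q)$ elements. For $k=\lfloor M\rfloor$ we have $\psi\le M^2m^{1/3}\le R/2$ on this sumset. Hence $Q\le M$.

Fourier inversion now gives
$$\Pb(Y=0)\ge\frac Qm\,\Pb(Y\equiv0\ (\mathrm{mod}\ Q))-e^{-m^{1/3}}.$$
Merge the $N_j$ according to $j$ modulo $Q$, and apply \eqref{CRUDE} with $d<Q$. The right side is then at least $\exp(-O(m^{1/4}\log m))$. This contradicts the hypothesis and proves the claim.

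Thus $S:=\{j:\lambda_j>m^{1/5}\}$ has at most $m^{3/4}$ elements, and $\sum_{j\notin S}\lambda_j=o(m)$. The $N_j$ with $j\notin S$ all vanish with probability $e^{-o(m)}$, so
\begin{equation}\label{HEAVY}
\Pb\Big(\sum_{j\in S}jN_j=0\Big)\le e^{-m/e+o(m)}.
\end{equation}

\emph{Step 2: finding $j_0$.} Apply Lemma \ref{BOX} to $S$, with $Q=m$. By \eqref{HEAVY} we have $\sum\Delta_j\ge m/e-o(m)$, and hence $m-o(m)\le\sum b_j<m$. Lemma \ref{BEN} and property iv) give a $j_0$ with $b_{j_0}=m-o(m)$. By iii), the order of $j_0$ exceeds $b_{j_0}$, so $j_0$ is a generator. After multiplying by a unit, we may assume that $j_0=1$.

The other $b_j$ have sum $o(m)$, and by ii) so do the other $\Delta_j$. Hence $\Delta_1=m/e+o(m)$. With $\tau:=\Delta_1/\lambda_1$, property ii) gives $L(\tau)/\tau\le m/\Delta_1=e+o(1)$. So $\tau\to1$, and $\lambda_1=m/e+o(m)$.

\emph{Step 3: the remaining colours.} Let $\nu:=\sum_{j\in S\setminus\{1\}}\lambda_j$. Suppose that $\nu\ge\eta m$ along a subsequence, for some fixed $\eta\in(0,1]$, and put $\delta:=\eta/40$.

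Start from $n_j=\lfloor\lambda_j\rfloor$ for $j\in S\setminus\{1\}$. Change each $n_j$ in turn by $\lceil3\delta m\lambda_j/\nu\rceil$ unit steps, choosing the direction so that each step adds a residue in $[1,m/2]$ to $z:=\sum_{j\ne1}jn_j$. There are at least $3\delta m$ steps. As long as $z$ stays in the arc $[-\delta m,\delta m]$, each step moves it to the right. So at some stage $z$ lies outside this arc.

By \eqref{STIR} and the inequality $I(s)\le(s-1)^2$, the vector $(n_j)_{j\ne1}$ at that stage has probability at least $\exp(-18\delta^2m/\eta-o(m))$. Choose $k\in(\delta m,(1-\delta)m)$ with $k\equiv-z\pmod m$. Then
$$\pi_{\lambda_1}(k)=\exp\Big(-\frac me+k\log\frac mk+o(m)\Big)\ge\exp\Big(-\frac me+\frac{\delta m}2-o(m)\Big).$$
Since $18\delta^2/\eta<\delta/2$, this contradicts \eqref{HEAVY}. Hence $\nu=o(m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MASS}]
Write $A:=\{c\ne0\}$, $\La:=\mu(A)$ and $K:=\La-\La_0$. Let $T_0$ be the sum of the points of $\Pi\setminus A$. Since
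$$J(c)\ge e^{\gamma-\La}\,\Pb(T_0\le1)\ge e^{-\La},$$
we have $K\ge-\log2$. For the upper bound, consider any sequence of colourings with $m\to\infty$, $J(c)\le2e^{-\La_0}$ and $K\ge200$.

Let $X'$ and $T'$ be the contributions to $X$ and $T$ from the points in $(0,1/m]$. There are no other points with probability $1/m$. Also,
$$\E e^{mT'}=\exp\Big(\int_0^1\frac{e^s-1}s\,ds\Big)\le e^2.$$
Hence $\Pb(X'=0)\le mJ(c)+e^{2-m}$, and Lemma \ref{STAB} applies to $X'$. Note that $\mu((1/m,1])=o(m)$. After multiplying $c$ by a unit, the set $A_1:=\{c=1\}$ therefore satisfies
$$\lambda:=\mu(A_1)=m/e+o(m),\qquad\nu:=\La-\lambda=o(m).$$
In particular, $K=o(m)$.

Let $B\subset A\setminus A_1$ be a set, to be chosen below, which is either empty or has mass $\beta:=\mu(B)\ge10$. (We put $\beta=0$ in the first case.) Let $\xi_1,\xi_2,\dots$ and $\eta_1,\eta_2,\dots$ be samples from the normalized restrictions of $\mu$ to $A_1$ and to $B$, all independent of each other and of $T_0$. Consider the event
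$$\mathcal E:=\Big\{T_0+\sum_{i\le m}\xi_i+\sum_{i\le2\beta}\eta_i\le1\Big\}.$$
The probability that none of the points involved exceeds $1/12$ is at least
$$\frac1{12}\Big(1-\frac{\log12}\lambda\Big)^m\Big(1-\frac{\log12}\beta\Big)^{2\beta}\gg1,$$
where the last factor is omitted if $B$ is empty. Conditionally on this, the mean measure of these points is at most $4\mu$ on $(0,1/12]$, so their sum has mean at most $1/3$. By Markov's inequality, $\Pb(\mathcal E)\ge c_0$ for an absolute constant $c_0>0$.

Put $w(k):=\lambda^k/k!$. Keeping only the configurations with $k$ points in $A_1$, $r$ points in $B$ and no others in $A$, we obtain
\begin{equation}\label{LOWER}
J(c)\ge e^{-\La}\sum_{k\le m}\sum_{r\le2\beta}w(k)\frac{\beta^r}{r!}\,\Pb\Big(\mathcal E,\ k+\sum_{i\le r}c(\eta_i)\equiv0\ (\mathrm{mod}\ m)\Big).
\end{equation}
Here $\beta^r/r!\ge1$ throughout. We claim that $B$ can be chosen so that, for every outcome, the congruence holds for some pair $(k,r)$ with $w(k)\ge e^{2K}$. Granting this, \eqref{LOWER} gives $J(c)\ge c_0e^{K-\La_0}$. Thus $K\le\log(2/c_0)$, which proves the proposition.

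To prove the claim, note that $w$ is log-concave and that, for large $m$,
$$w(m)=\exp\big((e+o(1))(K-\nu)\big),\qquad w(k)\ge e^{m/5}\ge e^{2K}\quad(0.4m\le k\le0.6m).$$
If $\nu\le K/5$, we take $B=\emptyset$ and $(k,r)=(m,0)$. Now let $\nu>K/5\ge40$. Represent colours by integers in $(-m/2,m/2]$, and split $A\setminus A_1$ into $B^-:=\{c\le-1\}$ and $B^+:=\{c\ge2\}$.

Suppose first that $\mu(B^-)\ge\nu/4$, and take $B=B^-$. Let $r$ be least such that $k:=-\sum_{i\le r}c(\eta_i)$ is at least $k_0:=\lceil\nu/3\rceil$. Then $r\le k_0\le2\beta$ and $k_0\le k\le0.6m$. Since $k_0=o(m)$, we have $w(k_0)\ge(\lambda/k_0)^{k_0}\ge e^{30k_0}\ge e^{2K}$. Log-concavity gives $w(k)\ge e^{2K}$.

Otherwise $\mu(B^+)\ge3\nu/4$, and we take $B=B^+$. Let $r$ be least such that $s:=\sum_{i\le r}c(\eta_i)$ is at least $s_0:=\lceil2.9\nu\rceil$, and put $k:=m-s$. Then $r\le\lceil1.45\nu\rceil\le2\beta$ and $0.4m\le k\le m-s_0$. Since $s_0=o(m)$,
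$$\log w(m-s_0)=\log w(m)+(1+o(1))s_0\ge eK+(2.9-e)\nu-o(K+\nu)\ge2K.$$
Again log-concavity gives $w(k)\ge e^{2K}$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{MAIN}}

We begin by reducing to colourings with a single non-zero colour. The reduction has no error term.

\begin{lem}\label{SWITCH}
Let $m$ be large. Let $c$ be a colouring with $\La(c)\le\La_0+K_0$, and let $A=\{c\ne0\}$. Then $J(c)\ge J(1_A)$.
\end{lem}

\begin{proof}
Write $\La=\La(c)$. The function $h(v):=e^\gamma\,\Pb(\Pi\cap A=\emptyset,\ T\le v)$ is non-decreasing. Put
$$P_n:=\frac1{n!}\int_{A^n}h(1-t_1-\dots-t_n)\,d\mu^n,$$
and let $Z_n$ be the same expression with the integral restricted to $\sum_ic(t_i)=0$. Then $J(1_A)=\sum_{l\ge0}P_{lm}$ and $J(c)=\sum_{n\ge0}Z_n$, and $P_0=Z_0$.

Consider an $lm$-tuple whose colours have non-zero sum, and cut it into $l$ blocks of length $m$. Some block has non-zero sum. Two of the $m+1$ partial sums of that block coincide, and they are not the first and the last. So the block contains a run of $k\le m-1$ consecutive entries with colour sum zero. We have $k\ge2$ since $c\ne0$ on $A$.

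There are $l(m+1-k)$ positions for such a run. Deleting the other variables from the argument of $h$ can only increase the integrand. Therefore
$$\sum_{l\ge1}(P_{lm}-Z_{lm})\le\sum_{k=2}^{m-1}\theta_kZ_k,\qquad\theta_k:=(m+1-k)\,k!\sum_{l\ge1}\frac{l\La^{lm-k}}{(lm)!}.$$
It suffices to show that $\theta_k\le1$. As $\theta_k$ increases with $\La$, we may take $\La=\La_0+K_0$. Then $\La^m/m!=O(1)$. Since $(lm)!\ge2^{m(l-1)}(m!)^l$, we have
$$\theta_k=(1+o(1))(m+1-k)\frac{k!}{\La^k}\cdot\frac{\La^m}{m!},$$
uniformly in $k$.

For $2\le k\le m/2$, log-convexity gives $k!/\La^k\le2/\La^2$, so $\theta_k=O(1/m)$. For $k=m-i>m/2$, we use $\La\le3m/8$ to get
$$\theta_k\le(1+o(1))(i+1)\cdot\frac38\Big(\frac34\Big)^{i-1}\le\frac{27}{32}+o(1).\qedhere$$
\end{proof}

It remains to decide where the non-zero colour should be placed.

\begin{prop}\label{THRESH}
For all large $m$, every profile $a$ satisfies $J(a)\ge\inf_uF_m(u)$.
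\end{prop}

\begin{proof}
Suppose that for infinitely many $m$ there is a counterexample, vanishing on $(0,\e_m]$. By \eqref{GEN}, $J$ is weak-$*$ continuous on the compact set of profiles that vanish on $(0,\e_m]$. Let $a=a_m$ minimize $J$ on this set. By \eqref{FLIM},
\begin{equation}\label{CONTRA}
J(a)<\inf_uF_m(u)\le(C_0+o(1))e^{-\La_0}.
\end{equation}
Define
$$D(v):=\sum_{l\ge1}G_{lm-1}(v)-\sum_{l\ge0}G_{lm}(v).$$
By \eqref{GEN}, the derivative of $J$ at $a$ in a direction $b$ is $\int b(t)D(1-t)\,d\mu(t)$. Minimality thus implies that, for almost all $t\in(\e_m,1]$,
\begin{equation}\label{PONT}
a(t)=1\ \text{ if }D(1-t)<0,\qquad a(t)=0\ \text{ if }D(1-t)>0.
\end{equation}
We shall show that, for large $m$ in a subsequence, $D<0$ on $(0,1/2]$ and $D(v)/v$ is strictly increasing on $[1/2,1]$. Then \eqref{PONT} forces $a=1_{(\alpha,1]}$ almost everywhere, for some $\alpha\ge\e_m$. This gives $J(a)=F_m(1/\alpha)$, contradicting \eqref{CONTRA}.

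\emph{Step 1: the limiting profile.} Indicator functions are weak-$*$ dense in our set of profiles. So Proposition \ref{MASS} shows that $\La:=\La(a)$ satisfies $|\La-\La_0|\le K_0$. In particular, $\e_m\to0$. Passing to a subsequence, we may assume the hypotheses of Lemma \ref{LIMIT}. Then
$$e^{\La-\gamma}D\to D_\infty:=(e-1)e^{ey}H_e-H_0,$$
locally uniformly on $(0,1]$.

If $a_\infty=0$ almost everywhere, then $H_0(1)=H_e(1)=e^{-\gamma}$. This gives $e^{\La_0}J(a)\to e^{-y}(1+e^{ey})\ge C_1>C_0$, contrary to \eqref{CONTRA}. So $a_\infty$ is non-zero on a set of positive measure.

By \eqref{HEQ}, $H_0(v)/v$ is non-increasing and $H_e(v)/v$ is non-decreasing. In particular, $H_e'\ge H_e/v>0$ almost everywhere. For $r=e$, the right side of \eqref{HEQ} is therefore positive for all $v$ near $1$. Thus $D_\infty(v)/v$ is non-decreasing on $(0,1]$, and strictly increasing near $1$.

Next, $D_\infty(1)\le0$. For otherwise \eqref{PONT} would make $a_m$ vanish almost everywhere on a fixed interval $(0,\delta]$, and $\La$ would be bounded. It follows that $D_\infty<0$ on $(0,1)$.

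Hence, for each fixed $\delta>0$ and all large $m$, we have $D<0$ on $[\delta,1-\delta]$. By \eqref{PONT}, $a=1$ almost everywhere on that interval. We conclude that
\begin{equation}\label{ONE}
\int_0^1(1-a_m(t))\,dt\to0,\qquad a_\infty=1,\qquad H_e(v)=\kappa v^e.
\end{equation}

\emph{Step 2: small $v$.} Let $0<v\le\delta$. If $T\le v$, then every marked point lies in $(0,\delta]$. So $G_k(v)\le G_0(v)\La_\delta^k/k!$, where
$$\La_\delta:=\int_0^\delta a\,d\mu=\La_0+y+\log\delta+o(1)$$
by \eqref{ONE}. Consequently,
$$D(v)\le G_0(v)\Big(\sum_{l\ge1}\frac{\La_\delta^{lm-1}}{(lm-1)!}-1\Big)=G_0(v)\big(e^{1+ey}\delta^e-1+o(1)\big).$$
As $G_0(v)>0$, this is negative if $\delta$ is a small enough constant. Together with Step 1, this shows that $D<0$ on $(0,1/2]$.

\emph{Step 3: large $v$.} By \eqref{INTEQ},
$$vG_k'(v)-G_k(v)=\int_0^va(t)(G_{k-1}'-G_k')(v-t)\,dt.$$
We sum this over the indices occurring in $D$ and discard non-negative terms. For almost all $v\in[1/2,1]$, this gives
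\begin{align*}
vD'(v)-D(v)&=\int_0^va(t)\Big(G_0'+\sum_{l\ge1}\big(G_{lm-2}'-2G_{lm-1}'+G_{lm}'\big)\Big)(v-t)\,dt\\
&\ge G_{m-2}(v)-2\sum_{l\ge1}G_{lm-1}(v)-\int_0^v(1-a(t))G_{m-2}'(v-t)\,dt.
\end{align*}
Equation \eqref{INTEQ} also gives $sG_{m-2}'(s)\le G_{m-3}(1)+G_{m-2}(1)\ll e^{-\La}$. For any fixed $\delta>0$, the last integral is therefore at most
$$G_{m-2}(\delta)+O\Big(\frac{e^{-\La}}\delta\int_0^1(1-a(t))\,dt\Big)=e^{-\La}\big(O(\delta^e)+o(1)\big),$$
by \eqref{ONE}. So it is $o(e^{-\La})$, uniformly in $v$. Lemma \ref{LIMIT} now yields
$$e^{\La-\gamma}\big(vD'(v)-D(v)\big)\ge(e-2)e^{1+ey}\kappa v^e-o(1)>0.$$
Since $D$ is Lipschitz, $D(v)/v$ is strictly increasing on $[1/2,1]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN} and Corollary \ref{ASYM}]
Let $m$ be large. By \eqref{FLIM}, we have $\inf_uF_m(u)<2e^{-\La_0}$. Suppose that a colouring $c$ had $J(c)<\inf_uF_m(u)$. Then Proposition \ref{MASS} and Lemma \ref{SWITCH} would give $J(1_{\{c\ne0\}})\le J(c)$, contradicting Proposition \ref{THRESH}. Hence $\inf_cJ(c)=\inf_uF_m(u)$.

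Proposition \ref{RED} now shows that $\gamma_m'=\inf_uF_m(u)$. It also gives the second assertion of the theorem, on writing $\chi=e^{2\pi if/m}$.

By Proposition \ref{MASS}, the infimum may be restricted to $|\log u-\La_0|\le K_0$. It is therefore attained, and \eqref{FLIM} shows that it equals $(C_0+o(1))e^{-\La_0}$. Inserting \eqref{LZERO} gives the corollary.
\end{proof}

\section{Small Values of $m$}\label{SMALL}

We finish by proving our result for general $m$, and by explaining what prevents us from extending Theorem \ref{MAIN} to all $m\ge3$.

\begin{proof}[Proof of Proposition \ref{STRICT}]
We have $p_m(\beta)=\frac1m\sum_{\zeta^m=1}e^{\beta(\zeta-1)}$. For $m\ge3$ this tends to $1/m$ as $\beta\to\infty$, and the terms $\zeta=e^{\pm2\pi i/m}$ make it oscillate about that limit. So its minimum is attained at some $\beta_0>0$. Since $p_m$ is analytic and non-constant, it is strictly convex near $\beta_0$.

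Fix a small $s>0$, and choose $b\in(1/2,1)$ with $\int_b^1(1-t)\,d\mu=s$. Put $\beta:=\beta_0-s$ and
$$A:=(\e e^{-\beta},\e]\cup(b,1].$$
Given $T\le1$, there is at most one point in $(b,1]$. By Mecke's formula, there is one with conditional probability $s$. The number $N'$ of points in the first interval is Poisson with mean $\beta$, and is independent of the other points. The contribution of that interval to $T$ tends to $0$ in probability as $\e\to0$. Letting $\e\to0$ in Proposition \ref{RED} b), we get
$$\gamma_m'\le(1-s)\Pb(m\mid N')+s\,\Pb(m\mid N'+1)=p_m(\beta)+sp_m'(\beta)<p_m(\beta_0).$$

For the second claim, note that $e^{\La_0}p_m(\La_0+y)=e^{-y}(1+e^{ey})+o(1)$, uniformly for bounded $y$. Since $C_1<2$, we have $p_m(\beta_0)<2e^{-\La_0}$ for large $m$. Proposition \ref{MASS}, applied to the indicator of $(\e e^{-\beta_0},\e]$ with $\e$ small, then gives $\beta_0=\La_0+O(1)$. Hence $p_m(\beta_0)\sim C_1e^{-\La_0}$, and the claim follows from \eqref{CONST}.
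\end{proof}

The main obstacle for small $m$ lies in Proposition \ref{MASS}. Its proof discards factors of size $e^{o(m)}$ in order to isolate one dominant colour. For a small fixed $m$, colourings with several non-zero colours or with large mass need not be far from optimal, and such losses cannot be afforded. The bound $\gamma_m'\le\inf_uF_m(u)$ holds for every $m$ by Proposition \ref{RED}. We do not know whether equality always holds.

\end{document}
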